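\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\begin{center}
{\large\bf A short proof of the characterization of ring graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Gitler, Reyes and Villarreal proved that three classes of graphs
coincide: ring graphs, graphs whose cycle rank is the number of their chordless
cycles, and graphs with no subdivision of ${\cal K}_4$ in which no two chordless
cycles share two edges. We give a short proof of this theorem. In a
$2$-connected graph of the second or third class, each component left by
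deleting a chordless cycle is attached to just one edge of that cycle. This
property lets us build the graph greedily, starting from any chordless cycle.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with $n$ vertices, $q$ edges and $r$ connected
components. Its {\it cycle rank\/} is ${\rm rank}(G)=q-n+r$. A cycle of $G$ is
{\it primitive\/} if it has no chord, and ${\rm frank}(G)$ denotes the number of
such cycles. If no two distinct primitive cycles share more than one edge, $G$
is said to have the {\it primitive cycle property\/} (PCP). The main theorem of
Gitler, Reyes and Villarreal \cite[Theorem~2.13]{GRV} says that the equality
${\rm rank}(G)={\rm frank}(G)$ characterizes {\it ring graphs\/}, whose
$2$-connected blocks are made by gluing cycles along edges, one at a time. It
also says that PCP, together with the absence of subdivisions of the complete
graph ${\cal K}_4$, characterizes the same graphs. Our purpose is to give a
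simpler proof of the whole theorem.

The paper is organized as follows. The proof is in Section~\ref{ring-graphs}.
We call a primitive cycle $c$ {\it tame\/} if each component of $G\setminus c$
has exactly two neighbors on $c$ and these are adjacent. For a $2$-connected
graph we prove the implications
$$
\left.\begin{array}{c}
{\rm rank}={\rm frank},\ \mbox{ or}\\
\mbox{PCP}+\mbox{no subdivision of }{\cal K}_4
\end{array}\right\}
\ \Rightarrow\
\begin{array}{c}\mbox{all primitive}\\ \mbox{cycles are tame}\end{array}
\ \Rightarrow\ \mbox{ring graph},
$$
and we check that ring graphs satisfy both conditions on the left.
Section~\ref{toric} recalls what the theorem means for toric ideals.

The proof in \cite{GRV} studies triples of disjoint paths of minimum total
length, once for each of the two conditions. It then finds a vertex of degree
two by Dirac's theorem on subdivisions of ${\cal K}_4$, deletes it, and analyzes
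the blocks of the remaining graph. It also uses the fact, stated without proof
in \cite[Remark~2.7]{GRV}, that the construction of a ring graph can start at any
primitive cycle. None of these steps is needed here, and the last fact comes out
as a by-product (Corollary~\ref{any-start}).

The same graphs arose independently in the theory of cluster algebras. Barot,
Geiss and Zelevinsky \cite[Section~5]{BGZ} showed that
${\rm rank}(G)={\rm frank}(G)$ if and only if $G$ is {\it cyclically
orientable\/}, that is, some orientation makes every primitive cycle a directed
cycle. Gurvich \cite{Gurvich} and Speyer \cite{Speyer} showed that the
cyclically orientable graphs are those we call ring graphs. Together these
results give another proof of the first characterization. Speyer's argument
finds a separating edge by proving that an auxiliary graph on the neighbors of a
vertex is a tree, and then rearranges the resulting decomposition. We use
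neither orientations nor a decomposition step. The larger class in which
complete graphs may be glued as well is studied in \cite{CM,GRVega}. The two
configurations in the second half of the proof of Lemma~\ref{tame-cycles}
correspond to the forbidden induced minors ${\cal K}_4$ and ${\cal K}_{2,3}$ of
\cite{BHKM}.

Our tools are classical. Adding paths one at a time goes back to Whitney
\cite{Whitney}. Splitting a cycle at the attachments of a component is Tutte's
method of bridges \cite{Tutte}; compare the proof in
\cite[Section~3.2]{Diestel} that non-separating induced cycles span the cycle
space of a $3$-connected graph. Proposition~\ref{span} and the reduction to
blocks are standard and appear in \cite{GRV} too. The simplification comes from
using tameness both as the common consequence of the two conditions and as the
invariant of the construction. We assume only the basic facts on blocks and
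cycle spaces recalled below, for which we refer to \cite{Diestel}.

\section{Ring graphs}\label{ring-graphs}

We consider formal sums of vertices and of edges of $G$ with coefficients in
$\mathbb{Z}_2$. The {\it cycle space\/} ${\cal Z}(G)$ is the kernel of the linear
map $\partial$ that sends each edge $\{x,y\}$ to $x+y$. The {\it vector\/} of a
path or cycle is the sum of its edges, and is denoted by the same letter in
boldface. The space ${\cal Z}(G)$ has dimension ${\rm rank}(G)$ and is spanned by
the vectors of cycles.

\begin{Proposition}\label{span}
The vectors of the primitive cycles of $G$ span ${\cal Z}(G)$. Hence they are
linearly independent if and only if ${\rm rank}(G)={\rm frank}(G)$.
\end{Proposition}

\demo The vector of a cycle with a chord is the sum of the vectors of two
shorter cycles. Use induction on the length. \QED

\medskip

A graph is {\it $2$-connected\/} if it is connected, has at least three vertices
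and has no cutvertex. The {\it blocks\/} of $G$ are its maximal $2$-connected
subgraphs, its bridges and its isolated vertices. They are induced subgraphs,
and no two of them share an edge.

\begin{Definition}\rm
A path is {\it admissible\/} for a graph $H$ if it has length at least two, its
ends are adjacent vertices of $H$, and its inner vertices are not in $H$. We call
$G$ a {\it ring graph\/} if each of its $2$-connected blocks is obtained from a
cycle by repeatedly adding a path admissible for the graph built so far.
\end{Definition}

\begin{Lemma}\label{add-path}
Let $G=H\cup P$, where $P$ is admissible for $H$. Each of the following
properties passes from $H$ to $G${\rm :} the equality ${\rm rank}={\rm frank}$,
{\rm PCP}, and containing no subdivision of ${\cal K}_4$.
\end{Lemma}

\demo Let $e$ be the edge joining the ends of $P$, and let $c$ be the cycle
$P\cup e$. The inner vertices of $P$ have degree two in $G$. So a cycle of $G$
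not contained in $H$ contains $P$, and either equals $c$ or has the chord $e$.
Thus the primitive cycles of $G$ are those of $H$ together with $c$. It follows
that ${\rm frank}$ increases by one, as does $q-n+r$. PCP is preserved because $e$
is the only edge of $c$ in $H$.

A subdivision $K$ of ${\cal K}_4$ in $G$ that is not contained in $H$ contains
$P$ within one of its six subdivided edges. It does not contain $e$, since every
cycle of $K$ has at least three vertices of degree three, while $c$ has at most
two. Replacing $P$ by $e$ in $K$ gives a subdivision of ${\cal K}_4$ in $H$. \QED

\medskip

For a connected subgraph $D$ of $G$, let $N(D)$ be the set of vertices outside
$D$ that have a neighbor in $D$. Any two vertices $x,y\in N(D)$ are joined by a
{\it path through\/} $D$, by which we mean a path of length at least two with all
its inner vertices in $D$. A shortest such path has no chord, except possibly
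$\{x,y\}$. We write $G\setminus H$ for the graph obtained from $G$ by deleting
the vertices of $H$.

\begin{Definition}\rm
A subgraph $H$ of $G$ is {\it tame\/} if it is induced and, for every component
$D$ of $G\setminus H$, the set $N(D)$ consists of two adjacent vertices.
\end{Definition}

\begin{Lemma}\label{tame-cycles}
Let $G$ be $2$-connected. If some primitive cycle of $G$ is not tame, then
\begin{description}
\item{\rm (i)} ${\rm rank}(G)\neq{\rm frank}(G)$, and
\item{\rm (ii)} $G$ contains a subdivision of ${\cal K}_4$ or fails {\rm PCP}.
\end{description}
\end{Lemma}

\demo Let $c$ be such a cycle, and let $D$ be a component of $G\setminus c$ that
violates tameness. List $N(D)$ as $x_1,\ldots,x_k$ in the order of $c$, with
indices modulo $k$. Since $G$ is $2$-connected, $k\geq 2$. So either $k\geq 3$, or
$k=2$ and $x_1,x_2$ are not adjacent. These vertices cut $c$ into arcs
$A_1,\ldots,A_k$, where $A_i$ runs from $x_i$ to $x_{i+1}$.

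(i) Each arc $A_i$ misses some vertex $v_i$ of $c$: take $x_{i+2}$ if $k\geq 3$,
and an inner vertex of the other arc if $k=2$. Fix a vertex $w$ of $D$, and for
each $i$ choose a path $P_i$ from $w$ to $x_i$ that lies in $D$ except for $x_i$.
The paths $P_i,A_i,P_{i+1}$ form a closed walk that avoids $v_i$, so
$$
\mathbf{z}_i=\mathbf{P}_i+\mathbf{A}_i+\mathbf{P}_{i+1}\in{\cal Z}(G\setminus v_i).
$$
By Proposition~\ref{span}, $\mathbf{z}_i$ is a sum of vectors of primitive cycles
of $G\setminus v_i$. These are primitive cycles of $G$ different from $c$. But
$\mathbf{c}=\mathbf{z}_1+\cdots+\mathbf{z}_k$, because each $\mathbf{P}_i$ occurs
twice in this sum. So the vectors of the primitive cycles of $G$ are linearly
dependent, and (i) follows from Proposition~\ref{span}.

(ii) Let $Q$ be a shortest path through $D$ from $x_1$ to $x_2$. If $k\geq 3$,
follow a path that starts at $x_3$ and then stays in $D$, until it first meets
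$Q$. This path, $Q$ and $c$ form a subdivision of ${\cal K}_4$. If $k=2$, then
$Q,A_1,A_2$ have no chords, and no inner vertex of $A_1$ or $A_2$ has a neighbor
in $D$. So $Q\cup A_1$ and $Q\cup A_2$ are distinct primitive cycles. They share
the edges of $Q$, of which there are at least two. \QED

\begin{Lemma}\label{grow}
Suppose that every primitive cycle of $G$ is tame. If $H\neq G$ is a tame
subgraph, then $G$ contains a path $P$, admissible for $H$, such that $H\cup P$ is
tame.
\end{Lemma}

\demo Since $H$ is induced and $H\neq G$, there is a component $D$ of
$G\setminus H$, and $N(D)=\{x,y\}$ is an edge of $H$. Let $P$ be a shortest path
through $D$ from $x$ to $y$. Then $P$ is admissible for $H$, and together with
$\{x,y\}$ it forms a primitive cycle $c$. As $c$ and $H$ are induced and
$N(D)=\{x,y\}$, the subgraph $H\cup P$ is induced.

Let $D'$ be a component of $G\setminus(H\cup P)$. If $D'$ is not contained in
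$D$, it is a component of $G\setminus H$. If $D'$ is contained in $D$, its
neighbors in $H\cup P$ all lie on $P$, so it is a component of $G\setminus c$.
Both $H$ and $c$ are tame, so in either case $N(D')$ consists of two adjacent
vertices. \QED

\medskip

We can now prove the theorem of \cite{GRV}, with tameness as a fourth condition.

\begin{Theorem}\label{main}
For any graph $G$ the following are equivalent\/{\rm :}
\begin{description}
\item{\rm (a)} $G$ is a ring graph.
\item{\rm (b)} ${\rm rank}(G)={\rm frank}(G)$.
\item{\rm (c)} $G$ has {\rm PCP} and no subgraph of $G$ is a subdivision of
${\cal K}_4$.
\item{\rm (d)} For each $2$-connected block $B$ of $G$, every primitive cycle of
$B$ is tame in $B$.
\end{description}
\end{Theorem}

\demo Every cycle and every subdivision of ${\cal K}_4$ lies in one
$2$-connected block, and blocks are induced and edge-disjoint. Reading (b) as
linear independence (Proposition~\ref{span}), we see that each condition holds
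for $G$ if and only if it holds for all its $2$-connected blocks. So assume that
$G$ is $2$-connected.

(a) $\Rightarrow$ (b) and (a) $\Rightarrow$ (c): A cycle satisfies (b) and (c),
and Lemma~\ref{add-path} preserves both.

(b) $\Rightarrow$ (d) and (c) $\Rightarrow$ (d): This is Lemma~\ref{tame-cycles}.

(d) $\Rightarrow$ (a): Start with any primitive cycle, for instance a shortest
cycle of $G$. It is tame, so we can apply Lemma~\ref{grow} repeatedly. Each step
adds a vertex, so we eventually reach $G$. \QED

\medskip

The last paragraph of the proof also gives:

\begin{Corollary}\label{any-start}
A $2$-connected ring graph can be built from any one of its primitive cycles by
adding admissible paths.
\end{Corollary}

We recover \cite[Proposition~2.17]{GRV} as well.

\begin{Corollary}
Every outerplanar graph is a ring graph.
\end{Corollary}

\demo If (d) fails, the proof of Lemma~\ref{tame-cycles}(ii) produces either a
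subdivision of ${\cal K}_4$ or the subdivision $c\cup Q$ of ${\cal K}_{2,3}$.
Neither is outerplanar. \QED

\section{Toric ideals of graphs}\label{toric}

Let $\Bbbk$ be a field. The {\it toric ideal\/} $P(G)$ is the kernel of the map of
polynomial rings
$$
\Bbbk[t_e\colon e\in E(G)]\longrightarrow \Bbbk[V(G)],\qquad
t_{\{x,y\}}\longmapsto xy.
$$
It is a {\it complete intersection\/} if it has a generating set whose size is
its height. Simis \cite[Theorem~2.5]{Simis} proved that, for a connected
bipartite graph, this happens exactly when ${\rm rank}(G)={\rm frank}(G)$. As in
\cite[Corollary~3.4]{GRV}, his result and Theorem~\ref{main} give:

\begin{Corollary}
For a connected bipartite graph $G$, the ideal $P(G)$ is a complete intersection
if and only if $G$ satisfies the equivalent conditions {\rm (a)--(d)} of
Theorem~{\rm\ref{main}}.
\end{Corollary}

\begin{thebibliography}{99}

\bibitem{BGZ} M. Barot, C. Geiss and A. Zelevinsky, Cluster algebras of finite
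type and positive symmetrizable matrices, J. London Math. Soc. (2) {\bf 73}
(2006), 545--564.

\bibitem{BHKM} B. Bre\v{s}ar, T. R. Hartinger, T. Kos and M. Milani\v{c},
$1$-perfectly orientable $K_4$-minor-free and outerplanar graphs,
arXiv:1604.04598.

\bibitem{CM} F. Cicalese and M. Milani\v{c}, Graphs of separability at most $2$,
Discrete Appl. Math. {\bf 160} (2012), 685--696.

\bibitem{Diestel} R. Diestel, {\it Graph Theory}, Graduate Texts in Mathematics
{\bf 173}, Springer.

\bibitem{GRVega} I. Gitler, E. Reyes and J. A. Vega, Complete intersection toric
ideals of oriented graphs and chorded-theta subgraphs, arXiv:1212.6429.

\bibitem{GRV} I. Gitler, E. Reyes and R. H. Villarreal, Ring graphs and complete
intersection toric ideals, Discrete Math. {\bf 310} (2010), 430--441;
arXiv:math/0603718.

\bibitem{Gurvich} V. Gurvich, On cyclically orientable graphs, Discrete Math.
{\bf 308} (2008), 129--135; see also DIMACS Technical Report 2005-08.

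\bibitem{Simis} A. Simis, On the Jacobian module associated to a graph, Proc.
Amer. Math. Soc. {\bf 126} (1998), 989--997.

\bibitem{Speyer} D. E. Speyer, Cyclically orientable graphs, arXiv:math/0511233.

\bibitem{Tutte} W. T. Tutte, How to draw a graph, Proc. London Math. Soc. (3)
{\bf 13} (1963), 743--767.

\bibitem{Whitney} H. Whitney, Non-separable and planar graphs, Trans. Amer. Math.
Soc. {\bf 34} (1932), 339--362.

\end{thebibliography}

\end{document}
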